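# A short proof of the Kato–Miyachi–Tomita theorem on multilinear pseudo-differential operators of $S_{0,0}$-type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kato, Miyachi and Tomita characterized the weights for which all $N$-linear pseudo-differential operators in a weighted $S_{0,0}$ class are bounded on $L^2$-based amalgam spaces. We give a short, self-contained proof of their theorem, for all $N\ge1$ and the full range of exponents. One integration by parts localizes the operator in space. The Fourier transform of the localized output is then bounded pointwise by the positive expression in the hypothesis, convolved with a summable sequence. We also give a short proof of their amalgam estimates for symbols of limited smoothness.

## 1. Introduction

### 1.1. The theorem

Fix $n,N\ge1$. Write $Q=[-1/2,1/2)^n$, $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\widehat u(\eta)=\int e^{-ix\cdot\eta}u(x)\,dx$. For $\xi=(\xi_1,\dots,\xi_N)\in(\mathbb R^n)^N$ put
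$$\bar\xi=\xi_1+\dots+\xi_N .$$
For a bounded symbol $\sigma$ and Schwartz functions $f=(f_1,\dots,f_N)$, define
$$
T_\sigma f(x)=(2\pi)^{-Nn}\int e^{ix\cdot\bar\xi}\,\sigma(x,\xi)\prod_{j=1}^N\widehat{f_j}(\xi_j)\,d\xi .
$$
The amalgam quasi-norms are
$$
\|u\|_{(L^2,\ell^q)}=\Big\|\big(\|u\|_{L^2(k+Q)}\big)_{k\in\mathbb Z^n}\Big\|_{\ell^q},\qquad 0<q\le\infty .
$$
As in [7], boundedness of $T_\sigma$ means that the norm inequality holds for Schwartz inputs.

Let $V\ge0$ be a bounded function on $(\mathbb Z^n)^N$, and set $\widetilde V(\xi)=V(\nu)$ for $\xi\in\nu+Q^N$. The class $S^{\widetilde V}_{0,0}$ consists of the smooth $\sigma$ such that
$$
|\partial_x^\alpha\partial_\xi^\beta\sigma(x,\xi)|\le C_{\alpha,\beta}\,\widetilde V(\xi)\qquad\text{for all }\alpha,\beta. \tag{1}
$$

For nonnegative sequences $A=(A_1,\dots,A_N)$ on $\mathbb Z^n$ put
$$
D_A(\mu)=\sum_{\nu:\ \bar\nu=\mu}V(\nu)\prod_{j=1}^N A_j(\nu_j),\qquad\mu\in\mathbb Z^n .
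$$
Let $[V]\in[0,\infty]$ be the best constant in
$$
\|D_A\|_{\ell^2}\le[V]\prod_{j=1}^N\|A_j\|_{\ell^2}. \tag{2}
$$
By $\ell^2$ duality, $[V]$ is also the best constant in
$$
\sum_\nu V(\nu)A_0(\bar\nu)\prod_{j=1}^NA_j(\nu_j)\le[V]\prod_{j=0}^N\|A_j\|_{\ell^2}.
$$
Thus $[V]<\infty$ is exactly the condition $V\in\mathcal B_N$ of [7].

**Theorem 1** (Kato–Miyachi–Tomita [7, Theorem 1.3]). *Let $V\ge0$ be bounded and let $q_1,\dots,q_N,r\in(0,\infty]$.*

**(a)** *If $T_\sigma:(L^2,\ell^{q_1})\times\dots\times(L^2,\ell^{q_N})\to(L^2,\ell^r)$ is bounded for every $\sigma\in S^{\widetilde V}_{0,0}$, then $[V]<\infty$.*

**(b)** *If $[V]<\infty$ and $\sum_j1/q_j\ge1/r$, then $T_\sigma$ is bounded between these spaces for every $\sigma\in S^{\widetilde V}_{0,0}$.*

### 1.2. Earlier results and proofs

The case $N=1$, $V=1$, $q_1=r=2$ is the Calderón–Vaillancourt theorem [2]. Miyachi and Tomita [10] obtained the bilinear estimates for Hörmander classes at the critical order. General weights were introduced in [6], which treats $N=2$, $q_1=q_2=2$, $r=1$.

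The substance of Theorem 1 is part (b). I know of two approaches to it.

**The original proof** [7] replaces $V$ by a moderate majorant (Proposition 3.6), embeds the symbol class in a Besov-type class (Proposition 5.4), and decomposes the symbol dyadically in all $N+1$ variables (Theorem 5.3). Each piece is decomposed again on unit frequency cubes and estimated by duality (Proposition 5.1). That last step uses five auxiliary lemmas (2.1 and 4.1–4.4), including a pointwise square function inequality and a factorized partition of unity.

**The Wiener amalgam approach** came later. The paper [8] extends the bilinear case of Theorem 1 to the spaces $W^{p,q}$. An $N$-linear argument appears in [9, Section 3]. It is written for power weights, but its decomposition does not depend on the form of the weight, and it is the most direct earlier argument I know. It cuts the symbol smoothly into unit frequency cubes, expands each piece in a Fourier series, and decomposes each coefficient with a partition of unity of Päivärinta and Somersalo. The resulting triple series is estimated in Wiener amalgam quasi-norms. To return to the spaces of Theorem 1, one also needs the identification $W^{q,2}=(L^2,\ell^q)$.

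### 1.3. What is new

The contribution is the proof of (b) in Section 2. It uses only integration by parts, Plancherel's theorem, and the inequalities of Hölder and Young. It needs no partition of unity, series expansion of the symbol, square function, regularization of the weight, or auxiliary function space.

The saving comes from the order of the steps. The earlier proofs split the inputs in frequency and must then recover spatial information from the pieces. We localize in space first, by the exact identity (4). What remains is a plain $L^2$ estimate, which survives putting absolute values inside the integral on the Fourier side.

The individual devices are classical. Taking the Fourier transform in $x$ of a spatially localized symbol is part of the textbook treatment of the linear class $S^0_{1,0}$ [11, Chapter VI, §2]. Localization and integration by parts in $\xi$ are familiar from elementary proofs of the Calderón–Vaillancourt theorem [3, 5].

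Section 3 proves (a) with essentially the test functions of [7, 10], omitting the closed graph argument, which is not needed. Section 4 is not used for Theorem 1. It shows that localizing first also gives the limited-smoothness amalgam estimates of [7].

Throughout, $X\lesssim Y$ means $X\le CY$ with $C$ independent of the input functions, the sequences and the lattice points.

## 2. Proof of sufficiency

Assume $[V]<\infty$ and $\sigma\in S^{\widetilde V}_{0,0}$. We first prove that, for every integer $M\ge0$,
$$
\|T_\sigma f\|_{L^2(k+Q)}\lesssim[V]\prod_{j=1}^N\big\|\langle\cdot-k\rangle^{-2M}f_j\big\|_{L^2},\qquad k\in\mathbb Z^n. \tag{3}
$$
The implicit constant will depend only on $n$, $N$, $M$ and finitely many of the constants in (1). Replacing $\sigma(x,\xi)$ by $\sigma(x+k,\xi)$ and $f_j$ by $f_j(\cdot+k)$ preserves (1), so we may assume $k=0$.

**Step 1: integrate by parts.** Fix $\phi\in C_c^\infty(\mathbb R^n)$ with $\phi=1$ on $Q$. Put $g_j=\langle\cdot\rangle^{-2M}f_j$. These are Schwartz functions, and $\widehat{f_j}=(1-\Delta)^M\widehat{g_j}$. Integration by parts in $\xi$ gives
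$$
\phi\,T_\sigma f=T_\tau g,\qquad
\tau(x,\xi)=\phi(x)\,e^{-ix\cdot\bar\xi}\Big(\prod_{j=1}^N(1-\Delta_{\xi_j})^M\Big)\big[e^{ix\cdot\bar\xi}\sigma(x,\xi)\big]. \tag{4}
$$
By the Leibniz rule, $\tau$ is a finite linear combination of terms $\phi(x)\,x^\gamma\,\partial_\xi^\beta\sigma(x,\xi)$. So $\tau$ satisfies estimates of the form (1) and vanishes for $x\notin\operatorname{supp}\phi$. Its Fourier transform in $x$ therefore satisfies
$$
|\widehat\tau(\eta,\xi)|\lesssim\langle\eta\rangle^{-n-1}\sum_{|\alpha|\le n+1}\|\partial_x^\alpha\tau(\cdot,\xi)\|_{L^1}\lesssim\langle\eta\rangle^{-n-1}\,\widetilde V(\xi). \tag{5}
$$

**Step 2: take the Fourier transform.** By Fubini's theorem,
$$
\widehat{T_\tau g}(\zeta)=(2\pi)^{-Nn}\int\widehat\tau(\zeta-\bar\xi,\xi)\prod_{j}\widehat{g_j}(\xi_j)\,d\xi .
$$
Let $A_j(m)=\int_{m+Q}|\widehat{g_j}|$. By Cauchy–Schwarz and Plancherel, $\|A_j\|_{\ell^2}\lesssim\|g_j\|_{L^2}$.

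If $\zeta\in\mu+Q$ and $\xi\in\nu+Q^N$, then $\langle\zeta-\bar\xi\rangle$ is comparable to $\langle\mu-\bar\nu\rangle$. Hence (5) gives, for $\mu\in\mathbb Z^n$ and $\zeta\in\mu+Q$,
$$
|\widehat{T_\tau g}(\zeta)|\lesssim\sum_\nu\langle\mu-\bar\nu\rangle^{-n-1}V(\nu)\prod_jA_j(\nu_j)=\big(\langle\cdot\rangle^{-n-1}*D_A\big)(\mu).
$$
Since $\langle\cdot\rangle^{-n-1}\in\ell^1(\mathbb Z^n)$, Plancherel's theorem, Young's inequality and (2) yield
$$
\|T_\sigma f\|_{L^2(Q)}\le\|T_\tau g\|_{L^2}\lesssim\|D_A\|_{\ell^2}\lesssim[V]\prod_j\|g_j\|_{L^2}.
$$
This proves (3).

**Step 3: sum over the cubes.** Let $t=\min(1,q_1,\dots,q_N)$ and choose $M$ with $2Mt>n$. Then $w=\langle\cdot\rangle^{-2M}$ belongs to $\ell^t(\mathbb Z^n)$. Put $a_j(m)=\|f_j\|_{L^2(m+Q)}$. By the triangle inequality,
$$
\big\|\langle\cdot-k\rangle^{-2M}f_j\big\|_{L^2}\lesssim(w*a_j)(k).
$$
Since $t\le1$, we have $(w*a_j)^t\le w^t*a_j^t$. Since $q_j/t\ge1$, Young's inequality in $\ell^{q_j/t}$ then gives $\|w*a_j\|_{\ell^{q_j}}\le\|w\|_{\ell^t}\|a_j\|_{\ell^{q_j}}$.

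Define $p$ by $1/p=\sum_j1/q_j$, so that $p\le r$. By (3), the inclusion $\ell^p\subset\ell^r$ and Hölder's inequality,
$$
\|T_\sigma f\|_{(L^2,\ell^r)}\lesssim[V]\Big\|\prod_j(w*a_j)\Big\|_{\ell^p}\le[V]\prod_j\|w*a_j\|_{\ell^{q_j}}\lesssim[V]\prod_j\|f_j\|_{(L^2,\ell^{q_j})}.
$$
This proves Theorem 1(b). ∎

## 3. Proof of necessity

Fix a real, nonzero $\psi\in C_c^\infty(\mathbb R^n)$ supported in $[-\frac1{4n},\frac1{4n}]^n$, and let $h=\mathcal F^{-1}(\psi^2)$. For $x\in[-\pi,\pi]^n$ and $\eta\in\operatorname{supp}\psi$ we have $|x\cdot\eta|\le\pi/4$. Hence $\operatorname{Re}h\ge c>0$ on $[-\pi,\pi]^n$.

The symbol
$$
\sigma(\xi)=\sum_\nu V(\nu)\prod_j\psi(\xi_j-\nu_j)
$$
belongs to $S^{\widetilde V}_{0,0}$, because its $\nu$-th term is supported in the interior of $\nu+Q^N$. By hypothesis, $T_\sigma$ is bounded.

For a finitely supported sequence $B$, write $P_B(x)=\sum_mB(m)e^{im\cdot x}$. Given finitely supported $A_j\ge0$, take $f_j=P_{A_j}\mathcal F^{-1}\psi$, so that $\widehat{f_j}=\sum_mA_j(m)\psi(\cdot-m)$. The integer translates of $\psi$ have disjoint supports, so
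$$
T_\sigma f=P_{D_A}\,h^N .
$$

Every cube $k+Q$ lies in a period cube of $P_{A_j}$. Parseval's identity therefore gives
$$
\|f_j\|_{L^2(k+Q)}\lesssim\|A_j\|_{\ell^2}\sup_{k+Q}|\mathcal F^{-1}\psi| .
$$
The last factor decreases rapidly in $k$, so $\|f_j\|_{(L^2,\ell^{q_j})}\lesssim\|A_j\|_{\ell^2}$.

Now use Parseval's identity, the lower bound on $h$, and the fact that finitely many unit cubes cover $[-\pi,\pi]^n$:
$$
\|D_A\|_{\ell^2}\lesssim\|T_\sigma f\|_{L^2([-\pi,\pi]^n)}\lesssim\|T_\sigma f\|_{(L^2,\ell^r)}\lesssim\prod_j\|A_j\|_{\ell^2}.
$$
Monotone convergence removes the assumption of finite support. Thus $[V]<\infty$, and the proof of Theorem 1 is complete. ∎

## 4. Supplement: symbols of limited smoothness

Section 2 does not economize on derivatives. Here we recover the smoothness exponents of [7]. The reduction to band-limited symbols follows Boulkhemair [1] and [7]. The band-limited estimate again becomes short when one localizes in space first.

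For a symbol $\rho$, let $\|\rho\|_V$ be the best constant in
$$
\|\rho\|_{L^2((k+Q)\times(\nu+Q^N))}\le\|\rho\|_V\,V(\nu)\qquad\text{for all }k,\nu,
$$
with $\|\rho\|_V=\infty$ if there is no such constant.

Let $B_R$ be the closed ball of radius $R$ about $0$. Fix $\lambda_0\in C_c^\infty(\mathbb R^n)$, supported in $B_2$ and equal to $1$ on $B_1$. Put $\lambda_i=\lambda_0(2^{-i}\cdot)-\lambda_0(2^{1-i}\cdot)$ for $i\ge1$. For $l=(l_0,\dots,l_N)\in\mathbb N_0^{N+1}$, define
$$
\sigma_l=\sigma*\mathcal F^{-1}(\lambda_{l_0}\otimes\dots\otimes\lambda_{l_N}),
$$
where the convolution is in all the variables $(x,\xi)$.

**Theorem 2.** *Let $[V]<\infty$, $0<q_j\le p_j\le\infty$, $1/r=\sum_j1/p_j$ and $t=\min(1,r)$. Define $s=(s_0,\dots,s_N)$ by*
$$
s_0=\frac n2,\qquad s_j=\frac n{p_j}+n\Big(\frac12-\frac1{q_j}\Big)_+\quad(1\le j\le N).
$$
*Then, for every $\sigma\in L^\infty$ for which the sum below is finite,*
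$$
\|T_\sigma f\|_{(L^2,\ell^r)}\lesssim[V]\Big(\sum_l\big(2^{l\cdot s}\|\sigma_l\|_V\big)^t\Big)^{1/t}\prod_j\|f_j\|_{(L^2,\ell^{q_j})},
$$
*with an implicit constant independent of $\sigma$ and $V$.*

The moderate weights $W$ of [7] are comparable to $W(\nu)$ on $\nu+Q^N$. So if $V$ is the restriction of $W$ to the lattice, then $\|\rho\|_V$ is equivalent to the norm $\|W^{-1}\rho\|_{L^2_{ul}}$ used there.

Taking $p_j=q_j$ gives $s_j=n/\min(2,q_j)$, which is [7, Theorem 5.3]. Taking $q_j\ge2$ and $n/p_j=s_j-n/2+n/q_j$ gives the amalgam estimate of [7, Theorem 6.1]. Theorem 2 also allows some $q_j<2$ together with some $p_i>q_i$, a case those two theorems do not state.

**Proof.** Fix $l$, and write $\rho=\sigma_l$ and $R_j=2^{l_j+1}$. For each $\xi$, the Fourier transform of $\rho(\cdot,\xi)$ is supported in $B_{R_0}$. For each $x$, the distribution $K_x=\mathcal F^{-1}[\rho(x,\cdot)]$ is supported in $B_{R_1}\times\dots\times B_{R_N}$.

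*Step 1: a local estimate.* We claim that
$$
\|T_\rho f\|_{L^2(k+Q)}\lesssim[V]\,\|\rho\|_V\,R_0^{n/2}\prod_jb_j(k),\qquad b_j(k)=\|f_j\|_{L^2(k+B_{R_j+2\sqrt n})}. \tag{6}
$$
By translation, assume $k=0$. Let $g_j=\chi_jf_j$, where $0\le\chi_j\le1$ is smooth, equals $1$ on $B_{R_j+\sqrt n}$, and is supported in $B_{R_j+2\sqrt n}$. The value $T_\rho f(x)$ is the pairing of $K_x$ with $y\mapsto\prod_jf_j(x-y_j)$. Hence $T_\rho f=T_\rho g$ on $Q$.

Fix a Schwartz function $\theta$ with $|\theta|\ge1$ on $Q$ and $\operatorname{supp}\widehat\theta\subset B_1$. A multiple of the function $h$ of Section 3 will do. Then $\theta\,T_\rho g=\sum_\nu u_\nu$, where
$$
u_\nu(x)=(2\pi)^{-Nn}\,\theta(x)\int_{\nu+Q^N}e^{ix\cdot\bar\xi}\rho(x,\xi)\prod_j\widehat{g_j}(\xi_j)\,d\xi .
$$
The series converges absolutely in $L^2$, because $\rho$ is bounded and $\widehat{g_j}\in L^1$.

Put $A_j(m)=\|\widehat{g_j}\|_{L^2(m+Q)}$. Cauchy–Schwarz in $\xi$, together with $\sum_m\sup_{m+Q}|\theta|^2<\infty$, gives
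$$
\|u_\nu\|_{L^2}\lesssim\|\rho\|_V\,V(\nu)\prod_jA_j(\nu_j).
$$
Thus $U_\mu=\sum_{\bar\nu=\mu}u_\nu$ satisfies $\|U_\mu\|_{L^2}\lesssim\|\rho\|_VD_A(\mu)$.

The Fourier transform of $U_\mu$ is supported in $\mu+B_{R_0+1+N\sqrt n}$, and each point lies in $O(R_0^n)$ of these balls. By Plancherel and Cauchy–Schwarz,
$$
\|\theta\,T_\rho g\|_{L^2}^2\lesssim R_0^n\sum_\mu\|U_\mu\|_{L^2}^2\lesssim R_0^n\,\|\rho\|_V^2\,\|D_A\|_{\ell^2}^2 .
$$
Now (2) and $\|A_j\|_{\ell^2}\lesssim\|g_j\|_{L^2}\le b_j(0)$ give (6).

*Step 2: sum over $k$.* Let $a_j(m)=\|f_j\|_{L^2(m+Q)}$, $E_j=\mathbb Z^n\cap B_{R_j+3\sqrt n}$ and $c_j(k)=\|a_j(k+\cdot)\|_{\ell^{q_j}(E_j)}$. Then
$$
b_j(k)\le\|a_j(k+\cdot)\|_{\ell^2(E_j)}\le(\#E_j)^{(1/2-1/q_j)_+}\,c_j(k).
$$
We also have $\|c_j\|_{\ell^{q_j}}=(\#E_j)^{1/q_j}\|a_j\|_{\ell^{q_j}}$ and $\|c_j\|_{\ell^\infty}\le\|a_j\|_{\ell^{q_j}}$. Since $p_j\ge q_j$, these two facts give $\|c_j\|_{\ell^{p_j}}\le(\#E_j)^{1/p_j}\|a_j\|_{\ell^{q_j}}$. As $\#E_j\lesssim R_j^n$, it follows that $\|b_j\|_{\ell^{p_j}}\lesssim R_j^{s_j}\|a_j\|_{\ell^{q_j}}$.

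Applying Hölder's inequality to (6), we obtain
$$
\|T_{\sigma_l}f\|_{(L^2,\ell^r)}\lesssim[V]\,2^{l\cdot s}\|\sigma_l\|_V\prod_j\|f_j\|_{(L^2,\ell^{q_j})}. \tag{7}
$$

*Step 3: sum over $l$.* The partial sums $\sum_{\max_jl_j\le L}\sigma_l$ are the convolutions of $\sigma$ with a Schwartz approximate identity. They are therefore uniformly bounded and converge to $\sigma$ almost everywhere (see, for example, [4, §2.1]). By Fubini's theorem and dominated convergence,
$$|T_\sigma f|\le\sum_l|T_{\sigma_l}f|\qquad\text{almost everywhere.}$$
Since $\|\cdot\|_{(L^2,\ell^r)}^t$ is countably subadditive on nonnegative functions, (7) proves the theorem. ∎
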